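\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\G}{\mathcal G}
\newcommand{\CFS}{\ensuremath{\mathcal{CFS}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}

\title[The critical window for quadratic divergence]{The critical window for quadratic divergence in random right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The square-graph of a graph $\Gamma$ joins two non-edges of $\Gamma$ when they are the diagonals of an induced $4$-cycle. Behrstock, Falgas-Ravry and Susse proved that the square-graph of $\Gamma\in\G(n,p)$ acquires a component covering all vertices of $\Gamma$ at $p=(\lambda_c+o(1))/\sqrt n$, where $\lambda_c=\sqrt{\sqrt6-2}$. We determine the critical window of this transition. For explicit constants $\kappa_0,\kappa_1,\nu$ and
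\[
p=\frac{\lambda_c}{\sqrt n}+\frac{\kappa_0-\kappa_1}{n}+\kappa_1\,\frac{\frac52\log\log n+\alpha}{n\log n},
\]
the number of such components is asymptotically Poisson with mean $\nu e^{\alpha}$. They appear while the largest component has order only $n\log n$, and so before the giant component. We deduce the asymptotic probability that the random right-angled Coxeter group has quadratic divergence, uniformly over all $p\in[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the near-critical behavior of square percolation, a dependent percolation model which governs the divergence of random right-angled Coxeter groups.

The model descends from the clique percolation of Der\'enyi, Palla and Vicsek~\cite{DPV}, whose threshold was established by Bollob\'as and Riordan~\cite{BR}. The latter authors proposed the analogous problem for $4$-cycles and predicted its threshold. They also pointed to the dependence in clique percolation as a serious obstacle to any analysis near the critical point~\cite[Section~1.4]{BR}. The version with induced $4$-cycles comes from geometric group theory, through work of Dani and Thomas~\cite{DT} and of Behrstock, Falgas-Ravry, Hagen and Susse~\cite{BFHS}.

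\begin{defn}
The \emph{square-graph} $\square(\Gamma)$ has the non-edges of $\Gamma$ as its vertices, two of them being adjacent when their union induces a $4$-cycle. Its components are the \emph{square-components} of $\Gamma$. The \emph{support} $\supp(C)$ of a square-component $C$ is the union of the pairs in $C$. We say that $C$ has \emph{full support} if $\supp(C)=V(\Gamma)$.
\end{defn}

Let $\G(n,p)$ be the Erd\H os--R\'enyi model and put $\lambda_c=\sqrt{\sqrt6-2}$. The threshold for full support was located up to a polylogarithmic factor in~\cite{BFHS}, and then to first order by Behrstock, Falgas-Ravry and Susse.

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{BFS}}]\label{thm:BFS}
Let $\lambda$ be fixed and $\Gamma\in\G(n,p)$. If $\lambda<\lambda_c$ and $p\le\lambda/\sqrt n$, then a.a.s.\ every square-component has support of polylogarithmic size. If $\lambda>\lambda_c$ and $\lambda/\sqrt n\le p\le1/2$, then a.a.s.\ some square-component has full support.
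\end{thm}

Behrstock, \c Ci\c ceksiz and Falgas-Ravry have since found a range of cubic divergence below this threshold~\cite{BCF1} and the connectivity threshold of $\square(\Gamma)$ above it~\cite{BCF2}. As far as we know, the question of full support has remained open whenever $p\sqrt n\to\lambda_c$. We settle it. Define
\begin{gather*}
\sigma=\sqrt{4\sqrt6-7},\qquad
\kappa_0=\frac{36}{25}-\frac{269\sqrt6}{900}=0.7078\ldots,\\
\kappa_1=\frac{\sigma}{\sqrt{24}}=0.3414\ldots,\qquad
\nu=\frac{\lambda_c^7}{4\sqrt2\,\sigma}=0.00643\ldots,
\end{gather*}
and for real $\alpha$ let
\begin{equation}\label{eq:window}
p_n(\alpha)=\frac{\lambda_c}{\sqrt n}+\frac{\kappa_0-\kappa_1}{n}+\kappa_1\,\frac{\frac52\log\log n+\alpha}{n\log n}.
\end{equation}

\begin{thm}[Inside the window]\label{thm:inside}
Let $\alpha_n\to\alpha\in\mathbb R$, let $p=p_n(\alpha_n)$ and let $\Gamma\in\G(n,p)$.
\begin{enumerate}[label=(\roman*)]
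\item The number of square-components with full support converges in distribution to a Poisson variable with mean $\nu e^\alpha$.
\item For every $\ell\in\mathbb R$, the probability that all square-components have fewer than $(\log n+\ell)/p^2$ elements tends to $\exp\bigl(-2\pi^{-1/2}\nu e^{\alpha-\ell/2}\bigr)$.
\end{enumerate}
\end{thm}

\begin{thm}[Outside the window]\label{thm:outside}
Let $p=p_n(\alpha_n)\in[0,1/2]$ and $\Gamma\in\G(n,p)$. If $\alpha_n\to-\infty$, then a.a.s.\ no square-component has full support. If $\alpha_n\to\infty$, then a.a.s.\ some square-component has full support.
\end{thm}

In~\cite{BFS}, full support is obtained from a giant component containing $\Omega(n^2)$ non-edges. Theorem~\ref{thm:inside} shows that it is first achieved by components with only $O(n\log n)$ non-edges. It also shows that several components of full support coexist with probability bounded away from zero. Deterministic examples of such coexistence were constructed in~\cite{BCF2}.

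We now give the application to groups. The \emph{right-angled Coxeter group} $W_\Gamma$ is generated by one involution for each vertex of $\Gamma$, subject to the relations that adjacent generators commute.

\begin{thm}[Quadratic divergence at every density]\label{thm:groups}
For $p\in[0,1]$, define $\alpha$ and $\gamma$ by
\[
p=p_n(\alpha)=1-\frac{\log n+\log\log n+\gamma}{2n}.
\]
Then for $\Gamma\in\G(n,p)$, uniformly in $p$ as $n\to\infty$,
\[
\Pb(W_\Gamma\text{ has quadratic divergence})=\bigl(1-\exp(-\nu e^{\alpha})\bigr)\exp\bigl(-\tfrac14e^{-\gamma}\bigr)+o(1).
\]
The same formula holds for the probability that $W_\Gamma$ is strongly algebraically thick of order exactly~$1$.
\end{thm}

This sharpens~\cite[Theorem 1.6]{BFS}. The new content is the first factor; the second, which matters only for $p$ near $1$, comes from classical facts about the complement of $\Gamma$. By~\cite[Theorem~1.2]{BCF1}, the divergence is a.a.s.\ at most cubic when $p\sqrt n\to\lambda_c$. So \eqref{eq:window} is the window in which it changes from cubic to quadratic. In particular, since $\kappa_0>\kappa_1$, it is a.a.s.\ cubic at $p=\lambda_c/\sqrt n$.

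\subsection*{Organization of the paper}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:groups} deduces Theorem~\ref{thm:groups} from the two combinatorial theorems. Section~\ref{sec:strategy} lists our probabilistic tools and outlines the argument. In Section~\ref{sec:walk} we define an exploration process and compute its drift. Theorems~\ref{thm:inside} and~\ref{thm:outside} are proved in Sections~\ref{sec:inside} and~\ref{sec:outside}, and Section~\ref{sec:conclusion} contains some questions.

\section{Graph-theoretic notation and conventions}\label{sec:notation}

Graphs in $\G(n,p)$ have vertex set $[n]$, and a.a.s.\ means with probability tending to $1$. We write $uv$ for the pair $\{u,v\}$ and regard a set $K$ of pairs as a graph on $[n]$, with degrees $d_K(v)$. For a pair $f$, the sets of common neighbors of its two vertices in $\Gamma$ and in $K$ are $N(f)$ and $N_K(f)$. Thus the neighbors of a non-edge $f$ in $\square(\Gamma)$ are the non-edges inside $N(f)$. A \emph{square} is a $4$-cycle, not necessarily induced.

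Throughout, $L=\log n$ and $\mu=\lambda_c^2$. We often use the identities
\[
2+\mu=\sqrt6,\qquad 2\mu+\mu^2/2=1,\qquad \mu(2+\mu)^2+\mu^2/2=\sigma^2 .
\]
The notation $\tO(x)$ stands for a quantity of absolute value at most $xL^{O(1)}$. The following observation also appears in~\cite[Section~3.3]{BCF2}.

\begin{lem}\label{lem:attach}
Let $C$ be a square-component, and suppose that $z\notin\supp(C)$ lies in $N(g)$ for some $g\in C$. Then $z$ is adjacent to all of $\supp(C)$.
\end{lem}

\begin{proof}
Let $uv$ be a neighbor of $g$ in $\square(\Gamma)$. If $zu$ or $zv$ were a non-edge, it would also be a neighbor of $g$, putting $z$ in $\supp(C)$. So $z\in N(uv)$, and the lemma follows because $C$ is connected.
\end{proof}

\section{Geometric group theory and the \CFS\ property}\label{sec:groups}

\subsection{Background}
The divergence of a group measures the length of the detours needed to avoid a ball in its Cayley graph, as a function of the radius. For the formal definitions of divergence and of strong algebraic thickness we refer to~\cite[Section~3]{BFS}; we need only their translation into graph theory. A graph is \CFS\ if it is the join of a possibly empty clique with a graph that has a square-component of full support.

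\begin{prop}[{\cite{DT,BHS,BFHS,Lev}; see \cite[Section 3.1]{BFS}}]\label{prop:dictionary}
For a graph $\Gamma$ with at least two non-edges, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $W_\Gamma$ has quadratic divergence;
\item $W_\Gamma$ is strongly algebraically thick of order exactly $1$;
\item $\Gamma$ is \CFS\ and is not the join of two non-complete graphs.
\end{enumerate}
\end{prop}

We also use~\cite[Theorem~5.1]{BFHS}: if $p\ge5\sqrt{\log n/n}$ and $(1-p)n^2\to\infty$, then $\Gamma\in\G(n,p)$ is a.a.s.\ \CFS.

\subsection{Proof of the limit law for quadratic divergence}

\begin{proof}[Proof of Theorem~\ref{thm:groups} from Theorems~\ref{thm:inside} and~\ref{thm:outside}]
By passing to subsequences we may assume that $\alpha$, $\gamma$ and $(1-p)n^2$ converge in $[-\infty,\infty]$, and that either $p\le1/2$ for all $n$ or $p>1/2$ for all $n$.

If $p\le1/2$, then $\gamma\to\infty$ and the complement of $\Gamma$ is a.a.s.\ connected. In that case $\Gamma$ is not a non-trivial join, and condition (iii) says exactly that some square-component has full support. Theorems~\ref{thm:inside} and~\ref{thm:outside} give the formula.

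Let $p>1/2$, so that $\alpha\to\infty$. If $(1-p)n^2$ is bounded, the complement is a.a.s.\ a matching. Then $W_\Gamma$ is virtually abelian, and both sides of the formula tend to $0$. Otherwise $\Gamma$ is a.a.s.\ \CFS, and then (iii) holds exactly when only one component of the complement contains an edge. The expected number of isolated edges in the complement is $\binom n2(1-p)p^{2n-4}$. We use the following classical facts~\cite{ER,Bol}. If $\gamma\to-\infty$, the number of isolated edges tends to infinity in probability. Otherwise, a.a.s.\ exactly one component has more than two vertices, and there is no isolated edge with probability $\exp(-e^{-\gamma}/4)+o(1)$. The formula follows.
\end{proof}

\section{Martingales and proof strategy}\label{sec:strategy}

\subsection{Probabilistic tools}

\begin{prop}[Freedman's inequality~\cite{Fre}]
Let $(M_t)$ be a martingale with $M_0=0$ and increments bounded in absolute value by $b$. Let $V_t$ be the sum of the conditional variances of its first $t$ increments. Then, for $x,v>0$,
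\[
\Pb(|M_t|\ge x\text{ and }V_t\le v\text{ for some }t)\le2\exp\Bigl(-\frac{x^2}{2v+2bx}\Bigr).
\]
\end{prop}

In particular, given $\tO(n)$ adapted variables of size $\tO(1)$, with probability $1-n^{-\omega(1)}$ every partial sum is within $\tO(\sqrt n)$ of the corresponding sum of conditional means.

Let $B$ be a Brownian motion started at $0$, with variance $\sigma^2$ per unit time.

\begin{prop}[Skorokhod embedding; see {\cite[Appendix~I]{HH}}]\label{prop:skorokhod}
For every centered law on $[-b,b]$ there is a stopping time $\tau$, which may use independent auxiliary randomness, such that $B(\tau)$ has this law, $\sigma^2\E\tau$ is its variance, and $|B|\le b$ on $[0,\tau]$.
\end{prop}

For $y,\varepsilon>0$, the first time at which $B(\tau)-\varepsilon\tau=-y$ has density
\begin{equation}\label{eq:passage}
\frac{y}{\sigma\sqrt{2\pi\tau^3}}\exp\Bigl(-\frac{(y-\varepsilon\tau)^2}{2\sigma^2\tau}\Bigr);
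\end{equation}
see~\cite[Section~3.5]{KS}. Finally, we need one case of Janson's inequality~\cite{JLR}. If $C$ is a set of pairs with maximum degree at most $\Delta$, then a $p$-random set of vertices contains no pair of $C$ with probability at most
\begin{equation}\label{eq:janson}
\exp\bigl(-|C|p^2+2\Delta|C|p^3\bigr).
\end{equation}

\subsection{Proof strategy}
As in~\cite{BFS}, a square-component resembles a branching process with offspring $2Z+\binom Z2$, where $Z$ is Poisson with mean $np^2$. When $np^2=\mu$, this law has mean $1$ and variance $\sigma^2$. Heuristically, if the effective mean is $1-\varepsilon$, the number of components with $k$ elements is of order $n^2k^{-5/2}e^{-\varepsilon^2k/2\sigma^2}$. Such a component misses a given vertex with probability about $e^{-kp^2}$, so full support requires $k\approx p^{-2}\log n$. Components of this size appear when $\varepsilon\approx\sigma p$, while the process is still subcritical.

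To make this precise we encode the exploration by a walk and compare it with Brownian motion, in the tradition of Aldous~\cite{Ald} and Nachmias--Peres~\cite{NP}. We then show that the time needed to meet every vertex is asymptotically independent of the walk, and compute factorial moments.

\subsection{Departures from earlier arguments}
The explorations in~\cite{BR,BFS} reach only polylogarithmically many vertices. Ours revisits a typical vertex about $\log n$ times and meets on the order of $\sqrt n$ exceptional edges, up to logarithms. Moreover $\varepsilon$ has order $p$, so every effect of order $p$ on the offspring mean must be computed exactly. These effects depend on the local history. We find their time averages by exhibiting functions of the state whose increments compensate them, a form of martingale approximation going back to Gordin~\cite{Gor}. This computation produces $\kappa_0$.

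\section{The exploration walk and its drift}\label{sec:walk}

In this section and the next, $p$ is as in Theorem~\ref{thm:inside}. Write $p=\lambda_c/\sqrt n+\kappa/n$, so that $\kappa$ is bounded and
\[
np^2=\mu+2\kappa p+O(1/n).
\]
Fix an integer $r\ge1$, on which implied constants may depend. Call an event \emph{negligible} if it has probability $O(n^{-2r-2})$. Let $T=\lfloor nL^2\rfloor$.

\subsection{An exploration process}
Choose $r$ pairs, the \emph{roots}, uniformly at random, independently of each other and of $\Gamma$. We explore their components in turn, maintaining three disjoint sets of pairs, all initially empty:
\begin{itemize}
\item \textbf{(Known edges.)} A set $K$ of edges of $\Gamma$.
\item \textbf{(Active pairs.)} A set $A$ of non-edges.
\item \textbf{(Explored pairs.)} A set $H$ of non-edges $g$ with $N_K(g)=N(g)$.
\end{itemize}
Put $S=A\cup H$ and $G=K\cup S$. \emph{All distances are measured in $G$.} Pairs outside $G$ are \emph{unknown}. To \emph{test} an unknown pair is to add it to $K$ if it is an edge of $\Gamma$, and to $A$ otherwise. There are three kinds of \emph{move}, each made at a pair; choices are made lexicographically.

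\begin{enumerate}[label=\textbf{\arabic*.}]
\item \textbf{Seeding.} Reveal the next root. If there is none, or if it lies in $S\cup E(\Gamma)$, terminate. Otherwise add it to $A$.
\item \textbf{Search.} Take $f\in A$, reveal $N(f)$, add the edges between $f$ and $N(f)$ to $K$, and move $f$ to $H$. Then test all unknown pairs inside $N(f)$.
\item \textbf{Repair.} Test one unknown pair lying inside $N_K(g)$ for some $g\in A$.
\end{enumerate}

A \emph{step} consists of a seeding if $A=\emptyset$, or a search if $A\ne\emptyset$, followed by repairs for as long as they are possible. After each step, $g\cup N_K(g)$ is a clique of $G$ for every $g\in S$. Between a seeding and the next time $A$ is empty, the pairs searched are exactly the members of the square-component of the root, each once.

For a search at $f$, let $F$ be the set $N_K(f)$ before the search, and let $Z=N(f)\setminus F$. The search is \emph{regular} if none of its tests finds an edge and, before the search, the vertices of $Z$ are at distance more than $10$ from $f$ and from each other. The distance condition gives the following.
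\begin{itemize}
\item[($\star$)] A regular search activates exactly the pairs inside $F\cup Z$ that meet $Z$. Each of them has $N_K=f$. No older pair of $S$ other than $f$ gains a common neighbor in $K$, and no repair follows. Every new square of $K$ has $f$ as a diagonal.
\end{itemize}
A repair is regular if it finds a non-edge, and seedings count as irregular. A step is regular if its first move is.

Our walk is the following weighted count of the active pairs after step $t$:
\[
W_t=\sum_{g\in A}\varphi(|N_K(g)|),\qquad\text{where }\varphi(j)=\mu j+\mu^2/2.
\]
Note that $\varphi(2)=1$ and $\varphi\ge1/10$. In particular $W_t=0$ exactly when $A=\emptyset$.

\subsection{The conditional law}
Let $\Delta=L^{C_0}$, where the constant $C_0$ will be chosen in Lemma~\ref{lem:tame}. A state is \emph{tame} if $G$ has maximum degree at most $\Delta$ and $|N_K(g)|\le L$ for all pairs $g$.

An unknown pair is \emph{blocked} if adding it to $K$ would enlarge $N_K(g)$ for some $g\in H$, and \emph{free} otherwise. Two free pairs $uv,u'v$ \emph{clash} if $uu'\in H$. The first assertion of the next lemma is the bound of Bollob\'as and Riordan~\cite[(3)]{BR}. We also need the next term.

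\begin{lem}\label{lem:law}
Condition on the history at any moment, and let $P$ be a set of unknown pairs. Then $\Pb(P\subseteq E(\Gamma))\le p^{|P|}$. Suppose further that the state is tame and that $P$ consists of $O(1)$ free pairs, no two of which clash. Let $\partial P$ be the set of free pairs clashing with a member of $P$. Then
\[
\Pb(P\subseteq E(\Gamma))=p^{|P|}\bigl(1-p|\partial P|+\tO(p^2)\bigr).
\]
\end{lem}

\begin{proof}
Given the history, blocked pairs are non-edges, and the free edges form a $p$-random set conditioned to contain no clash. So the probability is zero unless $P$ is free and has no clash. In that case $P\subseteq E(\Gamma)$ forces $\partial P\cap E(\Gamma)=\emptyset$. Given the latter event, the members of $P$ are edges independently with probability $p$. Hence
\[
\Pb(P\subseteq E(\Gamma))=p^{|P|}\,\Pb(\partial P\cap E(\Gamma)=\emptyset),
\]
which proves the upper bound. In a tame state a free pair clashes with at most $2\Delta$ others, so by this identity it is an edge with probability $p+\tO(p^2)$. The Bonferroni inequalities, applied to $\partial P$, finish the proof.
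\end{proof}

\begin{lem}\label{lem:search}
For a search at $f$ from a tame state, the following hold conditionally on the history.
\begin{enumerate}[label=(\alph*)]
\item $\Pb(|Z|\ge k)\le1/k!$ for all $k$.
\item The search is irregular with probability $\tO(p)$. If $z$ is at distance more than $10$ from $f$, the probability that $z\in Z$ and the search is irregular is $\tO(p^3)$.
\item For fixed $k$ we have $\E\bigl[\binom{|Z|}k\one_{\mathrm{regular}}\bigr]=\mu^k/k!+\tO(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
To join $Z$, a vertex needs two unknown edges, except for at most $2\Delta$ vertices which need one. Since $np^2+2\Delta p<1$, a union bound gives (a).

There are $\tO(1)$ vertices within distance $10$ of $f$, each in $Z$ with probability at most $p$. Among the other vertices there are $\tO(n)$ pairs at distance at most $10$, each inside $Z$ with probability at most $p^4$. If $|Z|\le L$, there are $O(L^2)$ tests, each finding an edge with probability at most $p$. This proves the first part of (b). For the second, use the same count together with the two edges from $z$ to $f$, treating the vertices near $z$ like those near $f$.

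For (c), sum the estimate of Lemma~\ref{lem:law} over the $k$-sets whose members are at distance more than $10$ from $f$ and from each other. Then use (a) and (b) to discard irregular searches.
\end{proof}

\subsection{The explored graph stays sparse}

\begin{lem}\label{lem:tame}
There is $C_0=C_0(r)$ such that, outside a negligible event, the following holds for the first $T$ steps. Every state is tame, and every step adds at most $\Delta$ pairs to $G$ and changes $W$ by at most $\Delta$.
\end{lem}

\begin{proof}
With probability $1-n^{-\omega(1)}$ all pairs satisfy $|N(g)|\le L$, and we work on this event. Stop the process at the first state that is not tame.

\emph{Zones.} The \emph{ball} of an irregular move at a pair $g$ is the set of vertices within distance $2$ of $g\cup Z$ before the move. Here $Z=\emptyset$ for seedings and repairs. The \emph{zone} of the move is the union of its ball and all earlier zones meeting the ball. Its \emph{rank} is one more than the largest rank of these earlier zones, or $1$ if there are none. Any two zones are disjoint or nested, and a later zone containing an earlier one has larger rank.

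We claim that, outside a negligible event, no rank exceeds $j_0=4r+9$. Fix a vertex $v$, and sum over all moves the conditional probability that the move is irregular and has $v$ in its ball. There are $\tO(1)$ searches and repairs at pairs within distance $12$ of $v$, and each contributes $\tO(p)$. Every other search contributes $\tO(p^3)$ by Lemma~\ref{lem:search}(b). Other repairs contribute nothing, and a seeding contributes $\tO(1/n)$. So the sum is always $\tO(p)$.

A zone of rank $j\le j_0$ has $\tO(1)$ vertices, and a zone of rank $j+1$ arises only when a later ball meets one of rank $j$. Hence the expected number of zones of rank $j+1$ is $\tO(p)$ times that for rank $j$. There are $O(n^2)$ moves, so rank $j_0+1$ occurs with probability $\tO(n^2p^{j_0})$. This proves the claim. Note that $j_0$ does not depend on $C_0$.

Next, every square of $K$ with an unknown diagonal lies in a zone. Indeed, regular moves create no such square, and the squares created by an irregular move lie in its ball. We deduce:
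\begin{itemize}
\item[($\dagger$)] if a move other than a regular search activates a pair $g$, or enlarges $N_K(g)$ for a pair $g\in S$, then $g\cup N_K(g)$ lies in a zone just after the move.
\end{itemize}
For an irregular move, this set lies in the ball. For a regular repair at $g$, it is the union of the squares of $K$ with diagonal $g$. These lie in zones that meet each other, and hence in one zone.

Each repair tests a pair inside $N_K(g)$ for some $g$ to which ($\dagger$) applied earlier in the same step. Therefore all changes made by an irregular step lie in a single zone.

\emph{Degrees.} Fix $v$, and say that $g\in S$ \emph{involves} $v$ if $v\in g\cup N_K(g)$. Define
\[
P_v=\sum_{g\in A:\,v\in g}\varphi(|N_K(g)|)+\tfrac12\,|\{g\in A:v\in N_K(g)\}|.
\]
Let $Y$ be the largest zone currently containing $v$, or $\{v\}$ if there is none. By ($\dagger$), moves other than regular searches have so far added at most $L|Y|^2$ to $P_v$. A search is regular with $v\in Z$ with conditional probability at most $p^2$. So with probability $1-n^{-\omega(1)}$ there are at most $L^3$ such searches, and each adds at most $L$.

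Now consider a search at a pair $f$ that already involves $v$. Let $\eta$ be the contribution to $P_v$ of the new pairs, counted only if the search is regular and $|Z|\le L$, minus the contribution of $f$. Then $|\eta|\le L^2$. By ($\star$) and Lemma~\ref{lem:search}, the conditional mean of $\eta$ is $-\varphi(|F|)/2+o(1)$ if $v\in f$, and $\mu-1/2+o(1)$ if $v\in F$. Both are below $-1/20$. By Freedman's inequality, with probability $1-n^{-\omega(1)}$ the first $s$ values of $\eta$ sum to at most $L^6-s/40$, for all $s$ and $v$. If there have been $s$ such searches so far, then
\[
P_v+s/40\le L^6+L^4+L|Y|^2 .
\]
At most $10P_v+s+L^3+|Y|^2$ pairs of $S$ involve $v$, and every pair of $G$ lies in $g\cup N_K(g)$ for some $g\in S$. Hence
\begin{equation}\label{eq:degree}
d_G(v)\le L^8|Y|^2.
\end{equation}

\emph{Conclusion.} Put $y_0=1$, $\Delta_j=L^8y_j^2$ and $y_{j+1}=3L\Delta_j^2y_j$. By induction, zones of rank at most $j$ have at most $y_j$ vertices. Indeed, just before a zone of rank $j+1$ is created, the vertices of its ball have degree at most $\Delta_j$ by \eqref{eq:degree}. So the ball has at most $3L\Delta_j^2$ vertices.

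Choose $C_0$ with $L^{C_0}\ge\Delta_{j_0}$. Since \eqref{eq:degree} also holds in the state at which we stop, every state is tame. The bounds for a single step follow from ($\star$) if the step is regular, and from its confinement to one zone otherwise.
\end{proof}

From now on our estimates concern the first $T$ steps, and sums over steps are stopped if the conclusion of Lemma~\ref{lem:tame} fails. Let $\xi_t$ be $W_t-W_{t-1}$ truncated to $[-\Delta,\Delta]$. Write $\E_t$ and $\Var_t$ for mean and variance given the history before step $t$.

A regular search with $|F|=j$ changes $W$ by $j|Z|+\binom{|Z|}2-\varphi(j)$. So Lemma~\ref{lem:search} gives, for any step beginning with a search with $|F|=j$,
\begin{equation}\label{eq:crude}
\E_t\xi_t=\tO(p),\qquad \Var_t\xi_t=\mu(j+\mu)^2+\mu^2/2+\tO(p).
\end{equation}
A regular search adds $2|Z|$ edges to $K$. By Freedman's inequality, outside a negligible event there are $\tO(\sqrt n)$ irregular steps, and after every step
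\begin{equation}\label{eq:apriori}
|A|=\tO(\sqrt n),\qquad |K|=2\mu|H|+\tO(\sqrt n).
\end{equation}

\subsection{The drift of a typical step}
A vertex is \emph{marked} once it lies in a pair added to $G$ by an irregular step. A step beginning with a search at $f$ is \emph{clean} if, before it, no marked vertex is within distance $10$ of $f$. Outside a negligible event there are $\tO(\sqrt n)$ marked vertices, so all but $\tO(\sqrt n)$ steps are clean.

\begin{lem}\label{lem:local}
After any step, the following hold for configurations on unmarked vertices.
\begin{enumerate}[label=(\alph*)]
\item A triangle of $G$ has zero or two edges in $K$. If it has none, it lies in $N(g)$ for some $g\in H$.
\item Every square of $G$ has a diagonal in $G$. Every square of $K$ has both diagonals in $S$.
\item $K$ contains no copy of $K_{3,3}$.
\item If $g$ is active, then $N_K(g)$ is an explored pair.
\end{enumerate}
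\end{lem}

\begin{proof}
Part (d) follows from ($\star$). Let $J$ be a $2$-connected subgraph of $G$ on at most six vertices, each of whose edges has an unmarked end. The last step to add an edge of $J$ was a regular search, say at $g$, and this edge has an end $z\in Z$. Suppose $J$ also had an older edge at $z$. A cycle through the two edges would then contain a path of at most five older edges from $z$ to another vertex of $g\cup N(g)$, contrary to regularity. So all edges of $J$ at $z$ were added in this step. Those in $K$ lead to $g$, and those in $S$ lead to $N(g)$.

It follows that $J$ is not a triangle of $K$ or a copy of $K_{3,3}$ in $K$. In particular, two unmarked vertices of $N(g)$ always form a pair of $S$. If $J$ is a triangle, it lies in $g\cup N(g)$, which gives (a). If $J$ is a square, the two neighbors of $z$ lie in the clique $g\cup N(g)$. If moreover $J\subseteq K$, they form $g$, and the other diagonal lies in $N(g)$. This gives (b).
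\end{proof}

Consider a clean step at $f=xy$. By (d), $N_K(f)=ab$ with $ab\in H$. The drift will be expressed through the following quantities, all evaluated just before the step.

\begin{itemize}
\item For a vertex $v$, let $D(v)=d_K(v)-\mu d_H(v)-2\mu|H|/n$.
\item For an ordered pair $(u,v)$, let $A_{uv}$ and $H_{uv}$ count the active and the explored pairs $g$ with $u\in g$ and $v\in N_K(g)$. Summing over $u\in\{x,y\}$ and $v\in\{a,b\}$, put
\[
Q=\sum A_{vu},\qquad R=\sum H_{vu},\qquad Q'=\sum A_{uv},\qquad R'=\sum H_{uv}.
\]
\item Let $n_j$ count the triangles of $S$ containing $f$ in which exactly $j$ of the other two sides are active.
\item A \emph{frame} is a copy in $K$ of $K_{3,3}$ with an edge deleted. If its classes are $\{u,u',u''\}$ and $\{v,v',v''\}$ and the deleted edge is $uv$, its \emph{outer pairs} are $uu',uu'',vv',vv''$. If $i$ outer pairs at $u$ and $j$ outer pairs at $v$ are active, its \emph{value} is
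\[
\psi(i,j)=4\mu\one_{i=j=2}+\sqrt6\,(i+j)-(\mu+\sqrt6)\,ij .
\]
Let $\rho$ be the decrease in the total value of the existing frames when $f$ ceases to be active.
\end{itemize}

\begin{lem}\label{lem:drift}
At a clean step, $\E_t\xi_t=p\Phi+\tO(1/n)$, where
\[
\Phi=2\sqrt6\,\kappa-1+\sqrt6\bigl(D(x)+D(y)\bigr)+\mu Q-\sqrt6R+\sqrt6\,\mu n_0+\rho .
\]
\end{lem}

\begin{proof}
References (a)--(d) are to Lemma~\ref{lem:local}. It applies because the configurations concerned are within distance $10$ of $f$.

\emph{Distant vertices.} Let $Z'$ be the set of vertices of $N(f)$ at distance more than $10$ from $f$. For $z$ at such a distance, $xz$ and $yz$ are free and do not clash. The pairs clashing with them are $uz$ with $ux\in H$ or $uy\in H$, and $xz',yz'$ with $zz'\in H$. Their number is
\[
d_H(x)+d_H(y)-n_0+2d_H(z).
\]
For two such vertices at distance more than $10$ from each other, these sets of pairs are disjoint. Lemma~\ref{lem:law} therefore gives $\E_t|Z'|=m+\tO(1/n)$ and $\E_t\binom{|Z'|}2=m^2/2+\tO(1/n)$, where
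\begin{equation}\label{eq:m}
m=\mu+p\Bigl(2\kappa-\mu\bigl(d_H(x)+d_H(y)-n_0+4|H|/n\bigr)\Bigr).
\end{equation}

Let $e'$ be the number of edges of $\Gamma$ inside $Z'\cup\{a,b\}$. By the same lemma,
\[
\E_te'=(2\mu+\mu^2/2)p+\tO(p^2)=p+\tO(p^2).
\]
If one such edge is the only irregularity in the search, it goes to $K$ in place of $A$. By the distance condition it gives no pair of $S$ a further common neighbor, so it lowers the increment of $W$ by exactly $1$.

\emph{Nearby vertices.} A \emph{candidate} is a vertex $w$ joined in $K$ to exactly one vertex of $f$. There are $d_K(x)+d_K(y)-4$ candidates. The \emph{type} of $w$ is the number of the pairs $wa,wb$ that lie in $S$. By symmetry assume $wx\in K$. Then $wy$ is unknown, by (a). We list the pairs of $S\setminus\{f\}$ that gain a common neighbor if $wy$ is added to $K$.

Suppose first that $wu\in S$ and $uy\in K$. Applying (b) to the square $wuyx$ gives $ux\in G$, and then (a) gives $ux\in K$. So $u\in\{a,b\}$.

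Suppose next that $x'y\in S$ and $x'w\in K$, with $x'\ne x$. By (b) and (a) we have $xx'\in S$, and the triangle $xx'y$ lies in $N(g)$ for some $g\in H$. Necessarily $g=ab$. So $x'$ is joined in $K$ to $a,b,w$. It is unique by (c), and $w$ has type $2$ by (b). Conversely, if $w$ has type $2$, then (a), applied to $abw$, gives a vertex $x'\notin f$ joined in $K$ to $a,b,w$, and $x'y\in S$ by (b).

Thus the affected pairs are those of $wa,wb$ that lie in $S$, together with $x'y$ in type $2$. The pair $wy$ is free exactly when all affected pairs are active. Also, candidates of type $2$ correspond bijectively to frames having $f$ as an outer pair, the classes being $\{y,x,x'\}$ and $\{w,a,b\}$.

Suppose now that $wy$ is free and is an edge, and that there is no other irregularity in the step. In addition to the pairs inside $Z'\cup\{a,b\}$, the search activates $wz$ for each $z\in Z'$, and those of $wa,wb$ that are not in $S$. By (b) and the distance condition, each has $N_K=f$ and hence weight $1$. The extra increment of $W$ is $|Z'|+\chi_w$, where $\chi_w$ depends on the type.
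\begin{itemize}
\item \emph{Type $0$.} Both $wa$ and $wb$ are new, and $\chi_w=2$.
\item \emph{Type $1$}, say with $wa$ active. By (d), $N_K(wa)=xx''$ for some $x''$. The pair $wa$ gains the common neighbor $y$, which adds $\mu$ to its weight. The pair $x''y$ is not in $K$ by (a), and it is not in $S$ because the type is not $2$. So a repair activates it. By (b) we then have $N_K(x''y)=wa$, and no further repair follows. Counting $wb$ as well, $\chi_w=2+\mu$.
\item \emph{Type $2$.} Each of $wa,wb,x'y$ gains one common neighbor, and no repair is needed. So $\chi_w=3\mu$.
\end{itemize}

\emph{Summation.} By Lemma~\ref{lem:law}, each of the following events has probability $\tO(p^2)$:
\begin{itemize}
\item $Z\setminus Z'$ contains a vertex that is not a candidate;
\item two vertices of $Z'$ are within distance $10$;
\item $e'$ plus the number of candidates in $Z$ is at least $2$;
\item a candidate lies in $Z$, and one of the additional tests described above finds an edge.
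\end{itemize}
Outside these events, and when $|Z|\le L$,
\[
\xi_t=2|Z'|+\binom{|Z'|}2-1-e'+\sum_w\one_{w\in Z}\,(|Z'|+\chi_w).
\]
Both sides are $\tO(1)$ when $|Z|\le L$, and polynomially bounded in any case. Lemma~\ref{lem:law} now gives
\begin{equation}\label{eq:driftsum}
\E_t\xi_t=2m+m^2/2-1-p+p\sum_w\bar\chi_w+\tO(1/n).
\end{equation}
Here $\bar\chi_w=0$ if $wy$ is blocked. Otherwise $\bar\chi_w=\mu+\chi_w$, which is $\sqrt6$, $\sqrt6+\mu$ or $4\mu$ according to the type.

Let $j_w$ and $j'_w$ count the active and the explored pairs among $wa,wb$. In every case
\[
\bar\chi_w=\sqrt6+\mu j_w-\sqrt6\,j'_w+\rho_w,
\]
where $\rho_w=0$ in types $0$ and $1$, while in type $2$
\[
\rho_w=4\mu\one_{i=j_w=2}+\sqrt6-(\mu+\sqrt6)j_w=\psi(i,j_w)-\psi(i-1,j_w),
\]
with $i$ the number of active pairs among $xy,x'y$. Since $\sum j_w=Q$, $\sum j'_w=R-4$ and $\sum\rho_w=\rho$, we get
\[
\sum_w\bar\chi_w=\sqrt6\bigl(d_K(x)+d_K(y)\bigr)+\mu Q-\sqrt6R+\rho.
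\]
Finally, $2m+m^2/2-1=\sqrt6\,(m-\mu)+\tO(1/n)$. Substituting these expressions and \eqref{eq:m} into \eqref{eq:driftsum} proves the lemma.
\end{proof}

\subsection{Averaging the drift}

\begin{prop}\label{prop:average}
Let $\varepsilon=2\sqrt6\,(\kappa_0-\kappa)p$. Outside a negligible event, for every step $t\le T$,
\[
\sum_{s\le t}\E_s\xi_s=-\varepsilon t+\tO(1),\qquad \sum_{s\le t}\Var_s\xi_s=\sigma^2t+\tO(\sqrt n).
\]
\end{prop}

\begin{proof}
The second estimate follows from \eqref{eq:crude}, since $|F|=2$ at clean steps.

For quantities defined at clean steps, write $X\approx Y$ if, outside a negligible event, all partial sums of $X-Y$ over clean steps are $\tO(\sqrt n)$. By \eqref{eq:crude}, the steps that are not clean contribute $\tO(1)$ to the first sum, there being at most $r$ seedings that add a root. So by Lemma~\ref{lem:drift} it suffices to show that $\Phi\approx2\sqrt6(\kappa-\kappa_0)$.

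We use the following principle. Let $\Psi$ be a function of the state which is $\tO(|A|)$ and changes by $\tO(1)$ in each step. By \eqref{eq:apriori}, and because all but $\tO(\sqrt n)$ steps are both clean and regular, the increments of $\Psi$ over such steps have partial sums $\tO(\sqrt n)$. Freedman's inequality then gives
\[
\E_t\bigl[(\Psi_t-\Psi_{t-1})\one_{\text{regular},\,|Z|\le L}\bigr]\approx0.
\]
In evaluating the left side we may ignore errors $\tO(p)$. By Lemma~\ref{lem:search}, we may therefore treat $\zeta=|Z|$ as Poisson with mean $\mu$. Each function $\Psi$ below meets the two requirements by Lemma~\ref{lem:tame}, and its increments are read off from ($\star$).

\emph{Vertices.} Take $\Psi=\sum_vD(v)\Lambda(v)$, where
\[
\Lambda(v)=|\{g\in A:v\in g\}|+\mu\,|\{g\in A:v\in N_K(g)\}|.
\]
The change in the term $2\mu|H|/n$ alters $\Psi$ by $\tO(p)$. Apart from this, with $X=2\zeta+\binom\zeta2$, the pair $(D(v),\Lambda(v))$ changes by
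\[
(\zeta-\mu,\ \mu X-1)\text{ for }v\in f,\qquad (0,\ \zeta-\mu)\text{ for }v\in\{a,b\},\qquad (2,\ \zeta+1)\text{ for }v\in Z.
\]
The old values at the vertices of $Z$ contribute
\[
p^2\sum_v\bigl((2+\mu)D(v)+2\Lambda(v)\bigr)+\tO(p)
\]
to the mean increment, by Lemmas~\ref{lem:law} and~\ref{lem:search}. This is $\tO(p)$ by \eqref{eq:apriori}, since $\sum_vD(v)=2|K|-4\mu|H|$. Using $\E[(\zeta-\mu)X]=\E[\zeta(\zeta+1)]=\mu\sqrt6$, we obtain
\[
-(1-\mu)\bigl(D(x)+D(y)\bigr)+2\mu^2\sqrt6+2\mu\sqrt6\approx0,
\]
that is,
\begin{equation}\label{eq:avD}
D(x)+D(y)\approx4\sqrt6-4.
\end{equation}

\emph{Edges.} For $u\in f$ and $v\in\{a,b\}$, the numbers $A_{uv},H_{uv},A_{vu}$ change by $-1,1,\zeta$ respectively. For $u\in f$ and $z\in Z$, the numbers $H_{uz}$ and $A_{zu}$ rise from $0$ to $1$ and to $\zeta+1$, while $A_{uz}=H_{zu}=0$. Nothing else changes. Take for $\Psi$, in turn, the sums over all ordered pairs $(u,v)$ of $A_{uv}^2$, $\frac12A_{uv}A_{vu}$, $H_{uv}A_{vu}$ and $H_{uv}A_{uv}$. This gives
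\begin{align*}
-2Q'+4+2\mu Q+4\E\zeta^2+2\E[\zeta(\zeta+1)^2]&\approx0,\\
-Q+\mu(Q'-4)&\approx0,\\
Q+\mu(R'+4)-R+2\E[\zeta(\zeta+1)]&\approx0,\\
Q'-R'-4+\mu R&\approx0.
\end{align*}
Since $\mu^2=2-4\mu$, the first and third relations reduce to $Q'\approx\mu Q+8-4\mu$ and $R\approx\mu R'+Q+4$. Solving the system,
\begin{equation}\label{eq:avQR}
Q\approx\frac{4\mu}{1+\mu}=\frac{16-4\sqrt6}5,\qquad
R\approx\frac{4(1+3\mu)}{(1+\mu)^2(1-\mu)}=\frac{276+136\sqrt6}{75}.
\end{equation}

\emph{Triangles.} For $j\in\{0,1\}$, let $\Psi$ count the triangles of $S$ with more than $j$ active sides. The step removes $n_j$ of these. It creates the $\binom{\zeta+2}3$ triangles inside $N(f)$, each with at least two active sides. Hence
\[
n_0\approx n_1\approx\E\binom{\zeta+2}3=\mu+\mu^2+\frac{\mu^3}6=\frac23.
\]

\emph{Frames.} Let $\Psi$ be the total value of all frames; it is $\tO(|A|)$ because $\psi(0,0)=0$. The existing frames lose $\rho$. As in the proof of Lemma~\ref{lem:local}, a vertex of $Z$ that has a new edge in a frame has only new edges in it. So the new frames are those with classes $\{z,a,b\}$ and $\{x',x,y\}$, where $z\in Z$ and $x'\in N(ab)\setminus f$. By Lemma~\ref{lem:local}, these $x'$ are exactly the vertices forming a triangle of $S$ with $f$. Such a frame has value $\psi(2,j)$, where $j$ counts the active pairs among $x'x,x'y$. We have $\psi(2,0)=2\sqrt6$, $\psi(2,1)=\sqrt6-2\mu$ and $\psi(2,2)=0$. Therefore $\rho\approx\mu\bigl(2\sqrt6\,n_0+(\sqrt6-2\mu)n_1\bigr)$, and
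\begin{equation}\label{eq:avrho}
\sqrt6\,\mu n_0+\rho\approx\tfrac23\,\mu\,(4\sqrt6-2\mu)=\tfrac83.
\end{equation}

Combining \eqref{eq:avD}--\eqref{eq:avrho},
\begin{align*}
\Phi-2\sqrt6\,\kappa&\approx-1+(24-4\sqrt6)+\frac{24\sqrt6-56}5-\frac{816+276\sqrt6}{75}+\frac83\\
&=\frac{269-216\sqrt6}{75}=-2\sqrt6\,\kappa_0.\qedhere
\end{align*}
\end{proof}

\section{Inside the window: proof of Theorem~\ref{thm:inside}}\label{sec:inside}

The \emph{level} of a square-component $C$ is $p^2|C|-L$. Thus level $\ell$ corresponds to size $k(\ell)=(L+\ell)/p^2$. Put
\[
\beta=\frac{\varepsilon^2}{2\sigma^2p^2}=\frac12\Bigl(1-\frac{\frac52\log L+\alpha_n}{L}\Bigr)^2,\qquad
q_n=\frac{\mu^2}{2\sigma\sqrt{2\pi}}\,pL^{-3/2}n^{-\beta}.
\]
Then $n^{-\beta}\sim e^\alpha L^{5/2}n^{-1/2}$. So $q_n=\Theta(L/n)$, and
\begin{equation}\label{eq:normalise}
\binom n2\frac{p^2}{L}\,q_n\longrightarrow\frac{\nu e^\alpha}{\sqrt\pi}.
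\end{equation}

\subsection{Meeting almost all vertices}
Let $\theta\in\{1/2,1\}$ and $V_\theta=[\lceil\theta n\rceil]$. The case $\theta=1/2$ is needed only in Section~\ref{sec:outside}. A search at $xy$ \emph{hits} a vertex $z$ if $z\in N(xy)$ and both $xz$ and $yz$ were unknown.

When discussing the component $C$ of a given root, we number the steps so that its seeding is step $0$. Its searches are then steps $1,\dots,|C|$. Let $U_t$ be the set of vertices of $V_\theta$, outside the root, that are not hit in steps $1,\dots,t$. We say that $C$ \emph{sweeps} $V_\theta$ if $U_{|C|}=\emptyset$. Let $k_1=\lceil k(-11\log L)\rceil$.

\begin{lem}\label{lem:bulk}
Outside a negligible event, the following holds for each component $C$ seeded within the first $T/2$ steps of the process. If $|C|<k_1$, then $C$ does not sweep $V_\theta$. If $|C|\ge k_1$, then $|U_{k_1}|=(\theta+o(1))L^{11}$.
\end{lem}

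\begin{proof}
Let $u_t=|U_t|$ and $d_t=u_{t-1}-u_t$. Let $e_t$ count the vertices of $U_{t-1}$ within distance $10$ of the pair searched at step $t$. By Lemma~\ref{lem:law},
\[
\E_td_t=u_{t-1}p^2\bigl(1+\tO(p)\bigr)+O(e_tp^2),\qquad \E_td_t^2\le2u_{t-1}p^2.
\]
Each vertex is counted by $e_t$ for $\tO(1)$ values of $t$. List $U_0$ in reverse order of being hit, starting with the vertices that are never hit. While the $j$th vertex lies in $U_{t-1}$ we have $u_{t-1}\ge j$. Hence $\sum_te_t/u_{t-1}=\tO(1)$.

Stop when first $u_t\le L^{10}$; we may assume that $d_t\le L$ throughout. The variables $d_s/u_{s-1}$ are at most $L^{-9}$. Their conditional means up to time $t$ sum to $tp^2+\tO(p)$, and their conditional variances sum to $O(L^{-8})$. By Freedman's inequality, with probability $1-n^{-\omega(1)}$ their partial sums are $tp^2+O(L^{-2})$. Also $\sum d_s^2/u_{s-1}^2\le L\sum d_s/u_{s-1}^2=O(L^{-9})$. Therefore
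\[
\log u_t=\log(\theta n)-tp^2+O(L^{-2})
\]
up to and including the stopping time. It follows that we do not stop by time $k_1$, and the lemma follows.
\end{proof}

\subsection{The law of one component}
Let $\mathcal B$ be the union of the negligible events excluded so far. Consider a history in which fewer than $r$ components have been completely explored, in fewer than $T/2-1$ steps, and the next root is about to be revealed. Call it \emph{admissible} if, given this history, $\mathcal B$ has probability at most $n^{-3/2}$. The empty history is admissible. By Markov's inequality, an inadmissible history occurs with probability $O(n^{-2r-1/2})=o(q_n^r)$.

\begin{prop}\label{prop:one}
Condition on an admissible history. Let $C$ be the component of the next root, with $C=\emptyset$ if the process terminates there. The following hold uniformly in the history.
\begin{enumerate}[label=(\alph*)]
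\item For fixed $\ell$, we have $\Pb(|C|\ge k(\ell))=(2e^{-\ell/2}+o(1))\,q_n$.
\item For a fixed interval $I$, bounded or not,
\[
\Pb(C\text{ sweeps }V_\theta\text{ and has level in }I)=\Bigl(\int_I\exp\bigl(-\ell/2-\theta e^{-\ell}\bigr)\,d\ell+o(1)\Bigr)q_n.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Since $n^{-3/2}=o(q_n)$, we may discard $\mathcal B$.

\emph{Leaving the origin.} The error $\tO(1)$ in Proposition~\ref{prop:average} matters while $W$ is small, so we treat the beginning separately. Let $h=n^{1/10}$, and let $t_0$ be the first time at which $W\notin(0,h)$.

With probability $1-\tO(p)$, the root is an unknown non-edge with no common neighbor in $K$, and then $W_0=\mu^2/2$. By \eqref{eq:crude}, while $W\in(0,h)$ the drift of $W$ is $\tO(p)$ and the drift of $W^2$ is at least $1/11$. Apply optional stopping to the sum of the truncated increments and to its square, stopping also if the conclusion of Lemma~\ref{lem:tame} fails. From any state the expected remaining time is $O(h^2)$. So the stopping time exceeds $\sqrt n$ with probability $n^{-\omega(1)}$, and the stopped walk has mean
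\[
\mu^2/2+\tO(ph^2)=\mu^2/2+o(1).
\]
Let $\mathcal L$ be the event that $t_0\le\sqrt n$ and $W_{t_0}\in[h,h+\Delta]$. Outside $\mathcal L$ and an event of probability $O(n^{-3/2})$, the stopped walk is $0$. Hence
\begin{equation}\label{eq:launch}
\Pb(\mathcal L)=(1+o(1))\frac{\mu^2}{2h}.
\end{equation}

\emph{A coupling.} On $\mathcal L$ we generate the rest of the exploration of $C$, for up to $T/2$ steps, from three independent sources. They are a Brownian motion $B$, a sequence $(J_t)_{t>k_1}$ of independent $p^2$-random subsets of $[n]$, and auxiliary randomness.

For $t_0<t\le k_1$, use Proposition~\ref{prop:skorokhod} to realize $\xi_t-\E_t\xi_t$ as $B(\tau_t)-B(\tau_{t-1})$, starting from $\tau_{t_0}=0$. Then sample the remainder of the step from its conditional law.

For $t>k_1$, first generate the set $U_{t-1}\setminus U_t$. Here $|U_{t-1}|=\tO(1)$. By Lemma~\ref{lem:law}, the law of this set is within total variation distance $O(e_tp^2)+\tO(p^3)$ of the law of $U_{t-1}\cap J_t$, and we couple the two optimally. Then proceed as before, with all laws conditioned also on $U_t$. Since $\sum_{t>k_1}e_t=\tO(1)$, given the first $k_1$ steps the two sets ever differ with probability $\tO(p)$.

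The extra conditioning does not affect the estimates of Proposition~\ref{prop:average}. Indeed, the event $U_t=U_{t-1}$ has conditional probability $1-\tO(1/n)$, so conditioning on it changes the mean and variance of $\xi_t$ by $\tO(1/n)$. It fails for only $\tO(1)$ values of $t>k_1$.

\emph{The size of $C$.} The increment $\tau_t-\tau_{t-1}$ is at most the time $B$ takes to move by $2\Delta$. So it has an exponential tail on the scale $\Delta^2$. By Proposition~\ref{prop:average} and Freedman's inequality, outside an event of probability $o(q_n)$ we have $\tau_t=t+\tO(\sqrt n)$. As $\varepsilon=O(n^{-1/2})$, this gives
\[
W_t=h+B(\tau_t)-\varepsilon\tau_t+\tO(1)\qquad\text{for }t_0\le t\le\min(|C|,T/2).
\]
Between consecutive times $\tau_t$, the process $B(\tau)-\varepsilon\tau$ moves by $\tO(1)$. For a sufficiently large power $\Delta'$ of $L$, define
\[
T_\pm=\inf\{\tau:B(\tau)-\varepsilon\tau=-(h\pm\Delta')\}\pm n^{2/3}.
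\]
Since $|C|$ is the first zero of $W$, we obtain
\begin{equation}\label{eq:sandwich}
\min(T_-,T/2)\le\min(|C|,T/2)\le T_+.
\end{equation}
Now use \eqref{eq:passage} and \eqref{eq:launch}, noting that $h\varepsilon\to0$, $h^2/n\to0$ and $p^2n^{2/3}\to0$. Uniformly for $|\ell|\le12\log L$,
\begin{equation}\label{eq:tail}
\Pb\bigl(\mathcal L,\ T_\pm\ge k(\ell)\bigr)\sim\frac{\mu^2}{2\sigma\sqrt{2\pi}}\int_{k(\ell)}^\infty\tau^{-3/2}e^{-\beta p^2\tau}\,d\tau\sim2e^{-\ell/2}q_n.
\end{equation}
Together with \eqref{eq:sandwich}, this proves (a).

\emph{Sweeping.} The same estimates give $\Pb(|C|\ge k_1)=\tO(q_n)$, so the coupling with $(J_t)$ fails with probability $o(q_n)$. When $|C|\ge k_1$, let $T_*$ be the first $t$ with $U_{k_1}\subseteq J_{k_1+1}\cup\dots\cup J_t$. Up to an event of probability $o(q_n)$, the component sweeps $V_\theta$ exactly when $|C|\ge k_1$ and $T_*\le|C|$.

The sets $J_t$ are independent of the pair consisting of the whole path of $B$ and the history up to step $k_1$. Conditionally on this pair, for $k(\ell)\ge k_1$,
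\[
\Pb(T_*\le k(\ell))=\bigl(1-(1-p^2)^{\lfloor k(\ell)\rfloor-k_1}\bigr)^{|U_{k_1}|}.
\]
By Lemma~\ref{lem:bulk}, this tends to $\exp(-\theta e^{-\ell})$ for fixed $\ell$, and it is at most $\exp(-e^{-\ell}/3)$ for $\ell\le0$.

Fix $\ell<\ell'$. By \eqref{eq:sandwich} and \eqref{eq:tail}, the event $k(\ell)\le|C|<k(\ell')$ differs by probability $o(q_n)$ from $\mathcal L\cap\{k(\ell)\le T_-<k(\ell')\}$. The latter is determined by the pair on which we conditioned. So the probability that $C$ sweeps $V_\theta$, given that its level lies in $[\ell,\ell')$, is between $\exp(-\theta e^{-\ell})-o(1)$ and $\exp(-\theta e^{-\ell'})+o(1)$. Taking finer and finer partitions proves (b) for bounded $I$.

Levels above a constant $M$ contribute $O(e^{-M/2}q_n)$, by (a). For integer $M$, levels below $-M$ contribute at most
\[
\sum_{M\le j\le11\log L}\Pb\bigl(\mathcal L,\ T_+\ge k(-j-1)\bigr)\,e^{-e^j/3}+o(q_n)
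=O\Bigl(q_n\sum_{j\ge M}e^{j/2-e^j/3}\Bigr)+o(q_n).
\]
Letting $M\to\infty$ completes the proof.
\end{proof}

\subsection{Counting components with full support}
Two observations relate sweeping to covering.
\begin{enumerate}[label=(S\arabic*)]
\item If the \emph{first} component explored has $V_\theta$ in its support, then it sweeps $V_\theta$. This is because a vertex outside the root remains isolated in $G$ until it is hit.
\item Outside a negligible event, any component that sweeps $[n]$ has full support. By Lemma~\ref{lem:attach}, the vertices outside its support are common neighbors of the root. So there are at most $L$ of them, and each would have degree at least $n-L$ in $\Gamma$.
\end{enumerate}

Let $X_I^\theta$ count the square-components with level in $I$ whose support contains $V_\theta$. Let $Y_I$ count all square-components with level in $I$. A root falls in a given component $C$ with probability $|C|/\binom n2$. Outside $\mathcal B$, a sweeping component has at least $k_1\sim L/p^2$ elements. So (S1), Proposition~\ref{prop:one} with $r=1$, and \eqref{eq:normalise} give
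\begin{equation}\label{eq:first}
\begin{aligned}
\E X_I^\theta&\le\frac{\nu e^\alpha}{\sqrt\pi}\int_I\exp\bigl(-\ell/2-\theta e^{-\ell}\bigr)\,d\ell+o(1),\\
\E Y_{[M,\infty)}&\le\frac{2\nu}{\sqrt\pi}\,e^{\alpha-M/2}+o(1).
\end{aligned}
\end{equation}
For $I=\mathbb R$ the integral equals $\sqrt{\pi/\theta}$.

\begin{prop}\label{prop:poisson}
For a bounded interval $I$ of positive length, $X_I^1$ and $Y_I$ converge in distribution to Poisson variables with respective means
\[
\frac{\nu e^\alpha}{\sqrt\pi}\int_I\exp\bigl(-\ell/2-e^{-\ell}\bigr)\,d\ell
\qquad\text{and}\qquad
\frac{\nu e^\alpha}{\sqrt\pi}\int_Ie^{-\ell/2}\,d\ell.
\]
\end{prop}

\begin{proof}
Denote the two integrals by $a_I$ and $b_I$. Let $\mathcal E$ be the event that the $r$ roots lie in distinct square-components, all with level in $I$. Let $\mathcal F_i\subseteq\mathcal E$ be the event that in addition the $i$th has full support. Let $\mathcal S_i\subseteq\mathcal E$ be the event that in addition the $i$th sweeps $[n]$. On $\mathcal E$ the process takes $O(nL)$ steps. Applying Proposition~\ref{prop:one} to the roots in succession gives
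\[
\Pb(\mathcal E)\sim b_I^rq_n^r,\qquad
\Pb(\mathcal S_i)\sim a_Ib_I^{r-1}q_n^r,\qquad
\Pb\Bigl(\bigcap_i\mathcal S_i\Bigr)\sim a_I^rq_n^r.
\]

Up to negligible events, $\mathcal S_i\subseteq\mathcal F_i$ and $\mathcal S_1=\mathcal F_1$, by (S1) and (S2). The events $\mathcal F_i$ are defined without reference to the exploration, and the roots are exchangeable. So
\[
\Pb(\mathcal F_i)=\Pb(\mathcal F_1)\sim\Pb(\mathcal S_1)\sim\Pb(\mathcal S_i).
\]
Hence $\Pb(\mathcal F_i\setminus\mathcal S_i)=o(q_n^r)$ for every $i$, and $\Pb(\bigcap_i\mathcal F_i)\sim a_I^rq_n^r$.

Every component with level in $I$ has $(1+o(1))L/p^2$ elements. The $r$th factorial moments of $X^1_I$ and $Y_I$ are therefore asymptotic to $\bigl(\binom n2p^2/L\bigr)^r$ times $\Pb(\bigcap_i\mathcal F_i)$ and $\Pb(\mathcal E)$ respectively. By \eqref{eq:normalise}, they converge to the $r$th powers of the stated means. As $r$ was arbitrary, the proposition follows.
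\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inside}]
Apply Proposition~\ref{prop:poisson} to $X^1_{[-M,M]}$ and $Y_{[\ell,M]}$, and let $M\to\infty$. By \eqref{eq:first}, the expected numbers of omitted components tend to zero. The limiting means are $\nu e^\alpha$ and $2\pi^{-1/2}\nu e^{\alpha-\ell/2}$.
\end{proof}

\section{Outside the window: proof of Theorem~\ref{thm:outside}}\label{sec:outside}

Adding an edge can destroy induced squares, so we cannot appeal to monotonicity in $p$. Adding a vertex destroys none, a fact which also underlies the vertex-sprinkling of~\cite{BFS}. We therefore keep $p$ and change the number of vertices so as to land in the window.

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
By Theorem~\ref{thm:BFS} and a subsequence argument, we may assume that
\[
\tfrac45\lambda_c\le p\sqrt n\le\tfrac54\lambda_c.
\]
Fix $\alpha\in\mathbb R$. For large $m$ the sequence $p_m(\alpha)$ is decreasing, with consecutive differences $O(m^{-3/2})$. Let $m\ge n/2$ be the least integer with $p_m(\alpha)\le p$. Then $m\sim\mu/p^2$, so $n/2<m<2n$, and $p=p_m(\alpha+o(1))$. Thus the results of Sections~\ref{sec:walk} and~\ref{sec:inside} apply to $\G(m,p)$.

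Suppose that $\alpha_n\to-\infty$. Then $m>n$ for large $n$, and we may regard $\Gamma$ as the subgraph of $\Gamma'\in\G(m,p)$ induced by $[n]$. A square-component of $\Gamma$ with full support lies in a square-component of $\Gamma'$ whose support contains $[\lceil m/2\rceil]$. By \eqref{eq:first} with $\theta=1/2$, such a component exists with probability at most $\sqrt2\,\nu e^\alpha+o(1)$. Now let $\alpha\to-\infty$.

Suppose that $\alpha_n\to\infty$. Then $m\le n$ for large $n$. Let $\Gamma'$ be the subgraph of $\Gamma$ induced by $[m]$, and take $\alpha>0$. Apply Proposition~\ref{prop:poisson} with $I=[\alpha,\alpha+1]$. With probability at least $1-\exp(-ce^{\alpha/2})-o(1)$, for an absolute constant $c>0$, there is a square-component $C$ of $\Gamma'$ with support $[m]$ and
\[
\log m+\alpha\le p^2|C|\le\log m+\alpha+1.
\]
By Lemma~\ref{lem:tame} with $r=1$, the expected number of components of this size with maximum degree above $\Delta$, as sets of pairs, is $O(m^{-2})$. So we may assume that $C$ has maximum degree $\tO(1)$.

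Condition on $\Gamma'$. The neighborhood in $[m]$ of a vertex $v>m$ is a $p$-random set. By \eqref{eq:janson}, it contains no pair of $C$ with probability at most $(1+o(1))e^{-\alpha}/m$. There are fewer than $m$ such vertices. So with probability at least $1-e^{-\alpha}-o(1)$, each is a common neighbor of a pair of $C$, and none is adjacent to all of $[m]$. By Lemma~\ref{lem:attach}, the square-component of $\Gamma$ containing $C$ then has full support. Now let $\alpha\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The drift $\varepsilon$ of Proposition~\ref{prop:average} vanishes at $\kappa=\kappa_0$. We therefore expect the giant square-component to emerge at $p=\lambda_c/\sqrt n+\kappa_0/n$, in a window of width $n^{-7/6}$ in which the largest components have order $n^{4/3}$. We have not proved this. It would require following the exploration until the degrees of $G$ are polynomial in $n$.

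One may also ask for a process version of Theorem~\ref{thm:inside}. If edges are added one at a time in random order, does the \CFS\ property a.a.s.\ persist from its first appearance until the graph is almost complete? Our results concern one value of $p$ at a time and do not answer this.

\end{document}
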